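\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\tM}{{}^t\!\mathcal M_1}
\newcommand{\EHM}{\mathrm{EHM}}\newcommand{\MM}{\mathrm{MM}}
\newcommand{\DM}{\mathrm{DM}^{\rm eff}_{\rm gm}}
\newcommand{\X}{\mathfrak X}\newcommand{\Y}{\mathfrak Y}
\newcommand{\tr}{{\rm tr}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\coker}{coker}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{propose}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
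\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{Extensions of $1$--motives among mixed motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compare the Ext groups of $1$--motives with torsion with those of Nori's mixed motives over a subfield of $\C$. For effective motives they agree in every degree, integrally. For arbitrary motives the difference is uniquely divisible and is determined by motives over $\Qb$. This proves Deligne's conjecture on extensions of $1$--motives, without effectivity, for abelian varieties with no isogeny factor defined over $\Qb$, and reduces the general case to the field $\Qb$.
\end{abstract}
\maketitle

\section*{Introduction}
Let $k$ be a subfield of $\C$ and $\tM$ the abelian category of $1$--motives with torsion over $k$ \cite{BRS}. By \cite{BK} and \cite{Ber}, $D^b(\tM)$ is equivalent to the derived category of $1$--motivic sheaves, and it describes the part of Voevodsky's \'etale category generated by curves. One expects it to be a full subcategory of the derived category of mixed motives as well. In degree one this is Deligne's conjecture (\cite{De2}, 2.4): a mixed motive that is an extension of $1$--motives is a $1$--motive. Following \cite{AB2}, we take mixed motives in the sense of Nori.

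Ayoub and Barbieri-Viale \cite{AB2} proved the conjecture for \emph{effective} Nori motives, and constructed rationally a left adjoint to the inclusion of $1$--motives. For motives that need not be effective, full faithfulness on morphisms up to isogeny is known (cf.~\cite{And}). The statement on extensions is open.

We first complete the effective theory. The category $D^b(\tM)$ embeds fully faithfully in the derived category of integral effective Nori motives. Moreover, Nori's realization of Voevodsky motives is rationally bijective on all morphisms with $1$--motivic target (cf.~\ref{thm.eff}).

We then drop effectivity. We determine the failure of full faithfulness over any $k$ in terms of groups attached to the single field $\Qb$ (cf.~\ref{pro.base} \& \ref{thm.main}). In particular, let $A$ be an abelian variety such that $A_{\bar k}$ has no isogeny factor defined over $\Qb$. In the category $\MM$ of all integral Nori motives we obtain
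\[\Ext^i_{\MM}(\Z,H_1(A))=H^{i-1}(k,A)\qquad\text{for every } i.\]
It also follows that Deligne's conjecture over $\Qb$ implies it over every field. We do not prove the conjecture over $\Qb$: our method uses transcendental parameters, and that case remains open.

In the last section we show that, for any mixed motive $M$, the groups $\Ext^1(\Q,M)$ vary with the base field as a $1$--motivic sheaf.

The principle that the transcendental part of a motive can be controlled unconditionally goes back to Ayoub \cite{Ayo}; see also \cite{Jac}, \cite{Ter}, and \cite{Bert} for the Hodge theory of families of $1$--motives. We apply it through the formalism of \cite{IM} and \cite{Tub}.

\section{$1$--motives and Nori motives}
In this section we recall the results that we use and prove four elementary lemmas.

Let $\EHM$ be Nori's category of effective homological motives over $k$ with integer coefficients, and let $\MM$ be obtained from it by inverting the Tate twist. These categories and $\tM$ have faithful exact Betti functors to finitely generated abelian groups. A subscript $\Q$ denotes the category up to isogeny. We write $\Z$ for $[\Z\to0]$ and $G$ for $[0\to G]$. Voevodsky's category $\DM$ is taken with rational coefficients, and $d_{\le1}$ is its thick subcategory generated by curves.

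\smallskip
(A) (\cite{AB2}.) There is an exact fully faithful functor $T\colon\tM\to\EHM$, compatible with the Betti functors. Its image is the smallest subcategory that is closed under subquotients and extensions and contains the motives $H_i(X,Y)$, $i\le1$. Let $A(C,Z)$ be the Albanese $1$--motive of a smooth affine curve $C$ relative to a finite set $Z$. Then $\tM$ is Nori's universal category for the diagram of such pairs, and $TA(C,Z)=H_1(C,Z)$. The composite $\tM\to\MM$ is also denoted by $T$.

\smallskip
(B) (\cite{HM}, Chapters 9 and 10.) Every object of $\EHM$ is a subquotient of a finite sum of motives $H_i(X,Y)$. Singular chains lift to a triangulated functor $C$ from bounded complexes of varieties to $D^b(\EHM)$. Nori motives have Hodge and Galois realizations. The category $\MM_\Q$ is Tannakian, it has an exact weight filtration, and its pure objects are semisimple. Its Ext groups are the Galois invariants of those over $\bar k$, because its Tannaka group is an extension of $\mathrm{Gal}(\bar k/k)$ by the group over $\bar k$.

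\smallskip
(C) (\cite{Org}, \cite{BK}.) One has $\Ext^i_{\tM}(\Z,G)=H^{i-1}(k,G)$ for $G$ semiabelian. The category $(\tM)_\Q$ has cohomological dimension $\le1$, and its Ext groups too are the Galois invariants of those over $\bar k$. There is an equivalence $\Tot\colon D^b((\tM)_\Q)\to d_{\le1}$ with $\Tot(\Z)=\Q$ and $\Tot(\G_m)=\Q(1)$. It transforms Cartier duality into $D\mapsto D^\vee(1)$, and the first homology object of $\Tot^{-1}M(C,Z)$ is naturally $A(C,Z)$.

\begin{defn}
A \emph{realization} is a triangulated functor $r$ from $\DM$ to $D^b(\EHM_\Q)$, or to $D^b(\MM_\Q)$, that lifts the Betti realization and satisfies $H_i(rM(X,Y))=H_i(X,Y)$, naturally in smooth pairs.
\end{defn}

Nori constructed a realization with values in $D^b(\EHM_\Q)$ that agrees with $C$ on complexes of smooth varieties (cf.~\cite{Har}, \cite{CG}, \cite{HM}). By taking smooth proper hypercoverings, one sees that every object of $\EHM_\Q$ is a subquotient of some $H_i(rD)$.

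\begin{lemma}\label{lem.tot}
For any realization $r$, the functor $r\Tot$ is $t$-exact and induces $T$ on the hearts.
\end{lemma}
\proof (cf.~\cite{AB2}.) A pure $1$--motive is, up to isogeny, a summand of a shifted motive of a curve, with Betti homology in degree zero. This gives $t$-exactness. The induced exact functor sends $A(C,Z)$ naturally to $H_1(C,Z)$ by (C). It is therefore isomorphic to $T$, by the universal property in (A).\qed

\begin{lemma}\label{lem.full}
The functor $T\colon(\tM)_\Q\to\MM_\Q$ is fully faithful, and its image is closed under subquotients.
\end{lemma}
\proof (cf.~\cite{And}.) By Galois descent we may assume $k=\bar k$. Morphisms and subobjects of $1$--motives then do not change on passing to $\C$. By \cite{De1}, 10.1.3, they correspond to morphisms and subobjects of the mixed Hodge structures. The Hodge realization of $\MM_\Q$ is faithful and exact, and both assertions follow.\qed

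\begin{lemma}\label{lem.wt}
If $M,N\in\MM_\Q$ have weights $\le a$ and $\ge b$ respectively, then $\Ext^i(M,N)=0$ for $i>a-b$.
\end{lemma}
\proof We may assume $M$ pure of weight $a$. The case $i=0$ is clear. An extension $E$ of $M$ by an object of weights $\ge a$ splits, since $W_aE$ is pure and maps onto $M$. For $i\ge1$, write a class in $\Ext^i(M,N)$ as the product of $\eta\in\Ext^1(M,P)$ and $\xi\in\Ext^{i-1}(P,N)$. By the preceding observation $\eta$ comes from $\Ext^1(M,W_{a-1}P)$, and $\xi$ vanishes on $W_{a-1}P$ by induction on $i$.\qed

\begin{lemma}\label{lem.dec}
For $X$ smooth and projective there is a decomposition
\[M(X)=M(\pi_0X)\oplus\Tot(\Alb X)[1]\oplus\NS^\vee(1)[2]\oplus M'(X),\]
where $\NS$ is the Artin motive $\NS(X_{\bar k})_\Q$, with the following properties:
\begin{itemize}
\item[(i)] $M'(X)$ has no Betti homology in degrees $\le1$, and the Hodge structure on its $H_2$ has no factor $\Q(1)$;
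\item[(ii)] $\Hom(M'(X),D)=0$ for all $D\in d_{\le1}$.
\end{itemize}
\end{lemma}
\proof (cf.~\cite{BK}.) The first two terms are summands of $M(X)$ that realize to $H_0$ and $H_1$ \cite{Mur}. Divisors give a map from $M(X)$ to the third term, and $1$-cycles dual to them give a section; both can be chosen Galois equivariantly. Let $P$ be the sum of the three terms. The composite $P\to M(X)\to P$ is the identity on homology, hence invertible by Lemma~\ref{lem.tot}. Let $M'(X)$ be the complement. Then (i) is the Lefschetz theorem on $(1,1)$-classes.

For (ii) we may take $D=M(C)[i]$ with $C$ a smooth projective curve. The group in question is then $\Hom(E,\Q(1)[i+2])$, where $E=M'(X)\otimes M(C)$. It is zero, or a summand of $\mathcal O(X\times C)^*_\Q$, or a summand of $\Pic(X\times C)_\Q$. An idempotent correspondence kills these two groups if it kills $H^0$, $H^1$ and the Hodge classes in $H^2$. By (i), the projector defining $E$ does so.\qed

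\section{Torsion motives}
In this section we reduce the integral comparisons to rational ones. For $\MM$ the next statement is known (cf.~\cite{RT}). We give a direct proof that also covers $\EHM$.

\begin{propose}\label{pro.tor}
The functors $\tM\to\EHM\to\MM$ induce equivalences between the subcategories of torsion objects. Each of these is the category of finite Galois modules.
\end{propose}
\proof The torsion objects of $\tM$ are the finite Galois modules. Let $X$ be a variety and let $C(X)/n$ be the cone of multiplication by $n$. We claim that $H_i(C(X)/n)$ is in the image of $T$.

An \'etale hypercovering $U_\bullet\to X$, truncated in degree $i+2$, gives maps
\[C(X)/n\longleftarrow C(U_\bullet)/n\longrightarrow C(\pi_0U_\bullet)/n.\]
The first is an isomorphism on $H_i$, as one checks on Betti realizations. We obtain a morphism from $H_i(C(X)/n)$ to an Artin motive. The dual of its Betti realization is the canonical map
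\[\check H^i(U_{\bullet,\bar k},\Z/n)\longrightarrow H^i_{\text{\'et}}(X_{\bar k},\Z/n).\]
The target is finite. By Verdier's hypercovering theorem we can therefore make this map surjective, after replacing $X$ with the $k$-variety $X_{k'}$ for a finite extension $k'/k$. Thus $H_i(C(X_{k'})/n)$ embeds in an Artin motive. It maps onto $H_i(C(X)/n)$, and the claim follows from (A).

By (A) and the triangle of a pair, $H_i(X,Y)/n$ is also in the image of $T$. Now let $H'/H''$ be a torsion subquotient of a finite sum $H$ of motives $H_i(X,Y)$. By the Artin--Rees lemma, $mH\cap H'\subset H''$ for some $m\ge1$. Then $H'/H''$ is a subquotient of $H/m$. This settles the case of $\EHM$.

In particular, the Galois realization identifies the Tate twist on torsion objects of $\EHM$ with the Tate twist on finite Galois modules. The latter is already an equivalence, so inverting it does not change the torsion subcategory.\qed

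\begin{propose}\label{pro.cone}
Let $F\colon\mathcal A\to\mathcal B$ be one of the functors $\tM\to\EHM$, $\EHM\to\MM$, $\tM\to\MM$. For $M,N\in D^b(\mathcal A)$, the cone of
\[\RHom_{\mathcal A}(M,N)\longrightarrow\RHom_{\mathcal B}(FM,FN)\]
has uniquely divisible cohomology. It coincides with the corresponding cone for $\mathcal A_\Q\to\mathcal B_\Q$.
\end{propose}
\proof In each of the three categories, a torsion subobject of an object $H$ embeds in $H/m$ for suitable $m$. Hence the bounded derived category of torsion objects embeds fully faithfully in the whole bounded derived category (\cite{KS}, 13.2.8). By Proposition~\ref{pro.tor}, the comparison map is thus an isomorphism for the pair $(M/n,N/n)$.

If $K$ is the cone for $(M,N)$, this says that $K\otimes^L\Z/n\otimes^L\Z/n=0$. The complex $K\otimes^L\Z/n$ is a summand of the left side, so it vanishes for all $n$ and $K=K\otimes\Q$. Finally, Ext groups up to isogeny are the integral ones tensored with $\Q$ (cf.~\cite{BK}, Appendix B).\qed

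\begin{remark}
It is not known whether $\EHM\to\MM$ is full. The proposition shows that this question, and its derived version, depend only on motives with rational coefficients.
\end{remark}

\section{Effective motives}
In this section $r$ is Nori's realization with values in $D^b(\EHM_\Q)$.

Let $H$ be a graded polarizable rational mixed Hodge structure whose types $(p,q)$ satisfy $p,q\le0$. Let $H^\tr\subset W_{-2}H$ be the inverse image of the largest substructure of $\mathrm{gr}^W_{-2}H$ without a factor $\Q(1)$. The functor $H\mapsto H^\tr$ is exact, by strictness of the weight filtration and semisimplicity. It vanishes on the Hodge structures of $1$--motives.

\begin{propose}\label{pro.adj}
Every $M\in\EHM_\Q$, with Hodge realization $H$, has a subobject $M^\tr$ realizing to $H^\tr$, and $M/M^\tr$ is a $1$--motive. The functor $M\mapsto M/M^\tr$ is an exact left adjoint of $T$.
\end{propose}
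\proof The existence of a left adjoint is proved in \cite{AB2}; we need this description of it. Let $\mathcal T$ be the thick subcategory of $\DM$ generated by the motives $M'(X)$. Consider the objects $D$ that fit in a triangle
\[D'\to D\to D''\to D'[1],\qquad D'\in\mathcal T,\ D''\in d_{\le1}.\]
By Lemma~\ref{lem.dec}~(ii) they form a triangulated subcategory. It contains the motives of smooth projective varieties, so every object of $\DM$ is a summand of such a $D$.

The Hodge structures of the $H_i(rD')$ satisfy $H=H^\tr$, by Lemma~\ref{lem.dec}~(i). The $H_i(rD'')$ are $1$--motives, by Lemma~\ref{lem.tot}. Hence for $M=H_i(rD)$ the image of $H_i(rD')$ is the required subobject. By (A) and the exactness of $H\mapsto H^\tr$, the first assertion passes to subquotients, and so it holds for every $M$.

Exactness can be checked on Hodge realizations. Any morphism from $M$ to a $1$--motive kills $M^\tr$, which gives the adjunction.\qed

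\begin{thm}\label{thm.eff}
\begin{itemize}
\item[(i)] The functor $D^b(\tM)\to D^b(\EHM)$ is fully faithful. In particular, $\Ext^i_{\EHM}(\Z,TG)=H^{i-1}(k,G)$ for every semiabelian variety $G$.
\item[(ii)] For $D\in\DM$ and $N\in d_{\le1}$, the map
\[\Hom(D,N)\longrightarrow\Hom_{D^b(\EHM_\Q)}(rD,rN)\]
is bijective.
\end{itemize}
\end{thm}
\proof The two exact adjoint functors of Proposition~\ref{pro.adj} induce an adjunction on bounded derived categories, whose counit is invertible. This proves (i) up to isogeny. The integral statement follows from Proposition~\ref{pro.cone}.

For (ii), by Lemma~\ref{lem.dec} it suffices to treat $D=M'(X)$ and $D\in d_{\le1}$. In the first case the source is zero. The target is zero too, since the left adjoint kills $rM'(X)$. In the second case we may assume that $D$ and $N$ are shifts of $1$--motives. The functor $r\Tot$ is bijective on $\Hom$ and $\Ext^1$ by Lemma~\ref{lem.tot} and (A). The higher Ext groups vanish on both sides by (C) and (i).\qed

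\section{Motives that need not be effective}
In this section Ext groups of mixed motives are taken in $\MM_\Q$ unless otherwise stated. For $k$ algebraically closed and $G$ semiabelian, set
\[\X_k(G)=\coker\bigl(G(k)_\Q\to\Ext^1(\Q,TG)\bigr),\qquad \Y_k=\Ext^2(\Q,\Q(1)).\]
The map defining $\X_k(G)$ is injective by Lemma~\ref{lem.full}. Let $K(M,N)$ denote the cone of Proposition~\ref{pro.cone} for the functor $\tM\to\MM$.

\begin{lemma}\label{lem.pure}
Let $k=\bar k$, and let each of $M,N$ be $\Z$, an abelian variety or $\G_m$. The only possibly non-zero cohomology groups of the complexes $K(M,N)$ are
\begin{gather*}
H^1K(\Z,A)=\X_k(A),\qquad H^1K(A,\G_m)\cong\X_k(A^\vee),\\
H^1K(\Z,\G_m)=\X_k(\G_m),\qquad H^2K(\Z,\G_m)=\Y_k.
\end{gather*}
\end{lemma}
\proof The three kinds of objects have weights $0,-1,-2$. Apply (C) and Lemmas~\ref{lem.full} and~\ref{lem.wt}. For the second group use the duality $M\mapsto M^\vee(1)$. It extends Cartier duality, by (C) and Lemma~\ref{lem.tot} applied to a monoidal realization.\qed

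\smallskip
Fix algebraically closed fields $k_0\subset k\subset\C$. Write $\mathrm{Spec}\,k=\varprojlim U$, where $U$ runs over the spectra of the smooth $k_0$-subalgebras of $k$. We need one more known result.

\smallskip
(D) (\cite{IM}, \cite{Tub}.) The bounded derived categories of perverse Nori motives on $k_0$-varieties carry the six operations. They receive an exact functor of $\infty$-categories from Voevodsky's motives that commutes with these operations. Over $k_0$, and in the limit over $U$, they give the bounded derived categories of $\MM(k_0)_\Q$ and $\MM(k)_\Q$.

\smallskip
We thus obtain monoidal realizations $r$ over both fields. Let $Y$ be a smooth $k$-variety with smooth models $Y_U\to U$, and let $N\in\MM(k_0)_\Q$. The adjunction between $f_\sharp$ and $f^*$ for the structure maps of $Y_U$ gives
\begin{equation}\label{eq.cont}
\RHom_k(rM(Y),N_k)=\varinjlim_U\RHom_{k_0}(rM(Y_U),N).
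\end{equation}
On the right, $Y_U$ is regarded as a $k_0$-variety. For $N=\Q(1)$ this is compatible, through $r$, with the same formula for motivic cohomology.

Over either field, let $\delta^i(D)$ be the $i$-th cohomology group of the cone of
\[\RHom(D,\Q(1))\longrightarrow\RHom(rD,\Q(1)),\qquad D\in\DM,\]
and write $\delta^i(V)=\delta^i(M(V))$.

\begin{lemma}\label{lem.delta}
Let $V$ be a smooth connected variety over $F=k_0$ or $k$. Let $P_V$ be the Picard variety of a smooth projective model $\bar V$. Then $\delta^1(V)=\X_F(\G_m)$, there is a natural exact sequence
\[0\to\Y_F\to\delta^2(V)\to\X_F(P_V)\to0,\]
and $\delta^i(V)=0$ for $i\ne1,2$.
\end{lemma}
\proof We first show that $\delta^*(D(1))=0$ for all $D\in\DM$. We may take $D=M(X)$ with $X$ smooth projective. By Voevodsky's cancellation theorem we have to compare $\RHom(M(X),\Q)$ with $\RHom(rM(X),\Q)$. Both equal $\Q^{\pi_0X}$ in degree zero, the second by Lemma~\ref{lem.wt}. The Gysin triangles now show that $\delta^*(V)$ does not change when $V$ is replaced with a dense open subset. So we may assume $V=\bar V$.

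Apply Lemma~\ref{lem.dec}. The term $\NS^\vee(1)[2]$ contributes nothing, by the previous step. For $M'(V)$ the source of the comparison map vanishes. So does the target: $H_j(rM'(V))$ is pure of weight $-j\le-2$, so by Lemma~\ref{lem.wt} only $\Hom(H_2,\Q(1))$ can contribute, and this group is zero. The two remaining terms are $\Q$ and $\Tot(\Alb V)[1]$, which are computed in Lemma~\ref{lem.pure}. The resulting sequence is natural, since it is induced by the structure morphism and the Albanese map.\qed

\begin{propose}\label{pro.base}
\begin{itemize}
\item[(i)] Base change gives $\X_{k_0}(\G_m)\cong\X_k(\G_m)$.
\item[(ii)] If $A$ is an abelian variety over $k$ with $k/k_0$-trace $A_0$, then $\X_{k_0}(A_0)\cong\X_k(A)$.
\item[(iii)] There is an exact sequence
\[0\to\Y_{k_0}\to\Y_k\to\varinjlim_U\X_{k_0}(P_U)\to0.\]
\end{itemize}
\end{propose}
\proof By \eqref{eq.cont} we have $\delta^i(Y)=\varinjlim\delta^i(Y_U)$. For $Y=\mathrm{Spec}\,k$, Lemma~\ref{lem.delta} gives (i) and (iii).

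For (ii) take $Y=A^\vee$, and let $Y_U\to U$ be abelian schemes. By Lemma~\ref{lem.delta} over $k$, the kernel of restriction to the origin in $\delta^2(Y)$ is $\X_k(A)$. By the same lemma over $k_0$, the kernel of restriction to the zero section in $\delta^2(Y_U)$ is $\X_{k_0}(P_{Y_U}/P_U)$.

The quotient $P_{Y_U}/P_U$ is dual, up to isogeny, to the universal abelian $k_0$-variety receiving a morphism from $Y_U$ that vanishes on the zero section. By rigidity such a morphism is a homomorphism on the generic fibre. So that universal variety is the $k_0(U)/k_0$-image of the generic fibre, and $P_{Y_U}/P_U$ is isogenous to the trace of the dual. Once $k_0(U)$ is large enough, this trace is isogenous to $A_0$. Passing to the limit gives (ii). If $A$ is constant, we may take $Y_U=A_0^\vee\times U$, which shows that the isomorphism is the one given by base change.\qed

\smallskip
We can now state the main result. Call a $1$--motive over $k$ \emph{transcendental} if its abelian part has, over $\bar k$, no non-zero isogeny factor defined over $\Qb$.

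\begin{thm}\label{thm.main}
Let $k$ be any subfield of $\C$. For $M,N\in\tM$ consider the maps of integral Ext groups
\[\theta^i\colon\Ext^i_{\tM}(M,N)\longrightarrow\Ext^i_{\MM}(TM,TN).\]
\begin{itemize}
\item[(i)] The map $\theta^i$ is bijective for $i=0$ and $i\ge4$, injective for $i=1$, and surjective for $i=3$.
\item[(ii)] Suppose that $M$ and $N$ are transcendental, and that $M$ has finite discrete part or $N$ has trivial toric part. Then every $\theta^i$ is bijective. In particular, for a transcendental abelian variety $A$,
\[\Ext^i_{\MM}(\Z,TA)=H^{i-1}(k,A)\qquad\text{for all } i.\]
\item[(iii)] The following are equivalent: $1$--motives are closed under extensions in $\MM$ over $\Qb$; they are so over some algebraically closed subfield of $\C$; they are so over every subfield of $\C$. The same equivalences hold for the full faithfulness of $D^b(\tM)\to D^b(\MM)$.
\end{itemize}
\end{thm}
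\proof The maps $\theta^i$ fit in exact sequences
\[H^{i-1}K(M,N)\to\Ext^i_{\tM}(M,N)\to\Ext^i_{\MM}(TM,TN)\to H^iK(M,N).\]
By Proposition~\ref{pro.cone} the complex $K(M,N)$ can be computed up to isogeny. By (B) and (C) its cohomology then consists of the Galois invariants of its cohomology over $\bar k$. Over $\bar k$, the weight filtrations of $M$ and $N$ exhibit $K(M,N)$ as a successive extension of the complexes in Lemma~\ref{lem.pure}. Hence it is concentrated in degrees $1$ and $2$, which gives (i).

Under the hypotheses of (ii) the pair $(\Z,\G_m)$ does not occur. The only groups left are the $\X_{\bar k}(A)$ with $A$ transcendental. They vanish by Proposition~\ref{pro.base}~(ii) with $k_0=\Qb$.

For (iii), suppose that $1$--motives are closed under extensions over one algebraically closed field $F$. Then $\X_F$ vanishes on $\G_m$ and on abelian varieties. By Proposition~\ref{pro.base}~(i) and (ii), the same holds for $\X_{\Qb}$, and then for $\X_{\bar k}$ with $k$ arbitrary. Thus $H^1K(M,N)=0$ and $\theta^1$ is always bijective.

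If the derived functor is fully faithful over $F$, then also $\Y_F=0$. Proposition~\ref{pro.base}~(iii) gives first $\Y_{\Qb}=0$ and then $\Y_{\bar k}=0$. Hence $K(M,N)=0$ over every $k$. The other implications are trivial.\qed

\begin{example}
Let $k=\bar k$, let $z$ be a homologically trivial cycle of codimension $p$ on an abelian $k$-variety $B$, and let
\[\alpha\colon H^{2p-1}(B(\C),\Q(p))\to H_1(A(\C),\Q)\]
be a morphism of Hodge structures, with $A$ a transcendental abelian $k$-variety. The image under $\alpha$ of the Abel--Jacobi invariant of $z$ is a point of $A(\C)_\Q$. It lies in $A(k)_\Q$, although $\alpha$ is not known to be algebraic. Indeed, $\alpha$ is a morphism of Nori motives \cite{And} and $z$ defines an extension of Nori motives, so Theorem~\ref{thm.main}~(ii) applies.
\end{example}

\begin{remark}
The vanishing of the single group $\Y_\C=\Ext^2(\Q,\Q(1))$ would imply $\Ext^1_{\MM}(\Z,TA)=A(k)$ for all $A$ and all $k$. To see this, take $k_0=\Qb$ and $k=\C$ in Proposition~\ref{pro.base}~(iii). The transition maps between the $P_U$ have finite kernels, and every abelian $\Qb$-variety is an isogeny factor of some $P_U$. So $\X_{\Qb}$ would vanish on all abelian varieties, and one concludes as in the proof above.
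\end{remark}

\section{Extension groups as $1$--motivic sheaves}
A $1$--motivic sheaf $\mathcal F$ in the sense of \cite{BK} and \cite{Ber} fits in an exact sequence $0\to L\to G\to\mathcal F\to E\to0$, with $G$ semiabelian and, in characteristic zero, $L$ and $E$ discrete. In this section we show that every mixed motive gives rise to such a sequence. As in \cite{AB1}, the group $E$ is not required to be finitely generated.

Let $k_0\subset\C$ be algebraically closed and $M\in\MM(k_0)_\Q$. Consider the sum of the images of all morphisms $TG\to M$ with $G$ semiabelian. By Lemma~\ref{lem.full} it has the form $TG_M$, for a semiabelian variety $G_M$ that is unique up to isogeny.

\begin{thm}\label{thm.sheaf}
There are $\Q$-vector spaces $L$ and $E$, with $L$ of finite dimension, and exact sequences
\[0\to L\to G_M(k)_\Q\to\Ext^1_{\MM(k)_\Q}(\Q,M_k)\to E\to0,\]
natural in the algebraically closed field $k_0\subset k\subset\C$.
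\end{thm}
\proof A $k_0$-point of $U$ splits off $H_0$ from $rM(U)$. Therefore \eqref{eq.cont} gives an exact sequence, natural in $M$,
\[0\to\Ext^1_{k_0}(\Q,M)\to\Ext^1_k(\Q,M_k)\to\varinjlim_U\Hom(H_1(U),M)\to0.\]
The motive $H_1(U)$ is a $1$--motive by (A), and its weights are negative. So it is semiabelian, and the last term does not change if we replace $M$ with $TG_M$.

Let $G=G_M$ be an extension of an abelian variety $A$ by $\G_m^s$. Over $F=k_0$ or $k$, the triangle of the complexes $K(\Z,-)$ gives an exact sequence
\[0\to\X_F(\G_m)^s\to\X_F(G)\to\X_F(A)\to\Y_F^{\,s}.\]
By Proposition~\ref{pro.base} and the five lemma, $\X_{k_0}(G)\cong\X_k(G)$. Combining the two steps we obtain
\[\frac{G(k)_\Q}{G(k_0)_\Q}\cong\frac{\Ext^1_k(\Q,TG)}{\Ext^1_{k_0}(\Q,TG)}\cong\frac{\Ext^1_k(\Q,M_k)}{\Ext^1_{k_0}(\Q,M)}.\]
Hence the kernel $L$ and the cokernel $E$ of $G(k)_\Q\to\Ext^1_k(\Q,M_k)$ do not depend on $k$. Finally, $L$ embeds in the kernel of $\Ext^1(\Q,TG)\to\Ext^1(\Q,M)$, which is a quotient of the finite-dimensional space $\Hom(\Q,M/TG)$.\qed

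\begin{remark}
The group $\Ext^1(\Q,M_k)$ is thus independent of $k$ whenever $M$ has no semiabelian submotive. For $M=\Q(n)$ with $n\ge2$, this recovers the analogue for Nori motives of Beilinson's rigidity conjecture.
\end{remark}

\end{document}
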